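# A Threshold for Topologically Protected Quantum State Transfer in a Chiral Spin Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chiral edge cannot reflect a quantum signal, but disorder still delays it, distorts it and randomizes its phase. Existing transfer schemes therefore need weak disorder or a measurement of the channel. Here we give a protocol for the Yao–Kivelson spin liquid that needs neither, and we prove that it has a threshold. Below a constant density of strong static defects, a qubit can be sent over a distance $\ell$ with any fixed error in a time $O(\ell\ln^2\ell)$. The edge between the two nodes may be damaged arbitrarily, the fermions may be in any state, and dodecagonal vortices may have any density. Apart from a small region at each node, the droplet can start in a product state. The bounds hold for the lattice spin model, without continuum, Markov or rotating-wave approximations.

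---

Connecting distant qubits without controlling the medium between them is a basic problem in quantum information processing [1,2]. Spin chains can do this, but they are fragile. Disorder localizes their modes [3], and one missing spin cuts the line. Yao *et al.* [4] proposed to use the Majorana edge mode of a chiral spin liquid [5,6], which runs around obstacles. They derived the transfer in the clean model and estimated the effects of imperfections. In their scheme, static errors such as vortices are removed by tomography.

Later work has shown how much remains once backscattering is absent. Dlaska *et al.* [7] found numerically that vacancies degrade edge-mediated transfer, and restored the fidelity by spectroscopy of the channel. Timoshuk and Makhlin [8] devised an exchange of qubits in which unknown gauge signs cancel. With Tikhonov, they computed its fidelity perturbatively for weak disorder in the vortex-free sector [9]. Strong defects are more dangerous, since they produce large fluctuating delays [10] and resonant paths into the bulk [11]. Recently, Feng *et al.* [12] showed that dodecagonal vortices of the Yao–Kivelson model bind compact zero modes, and found numerically that chiral edge correlations can be observed from product states. None of these works bounds the transfer error at a fixed density of strong defects as the distance grows.

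This article supplies such a bound. We prove that one fixed protocol, which uses no information about the sample, works at every distance below a constant defect density. Its duration is optimal up to logarithmic factors. We state the results in the main text and prove them in the Supplementary Information (SI).

## Approach to Calibration-Free State Transfer

Each node is a two-qubit register attached to one edge spin. One register emits and the other absorbs, as in Ref. [1]. Three choices remove the need for calibration.

First, the pulses are long compared with the travel time, so the receiver need not know when the signal arrives. Second, the two nodes share a *random* carrier frequency. Defects can make the delay enormous at particular frequencies, but each lattice site adds only a bounded amount to its frequency average. Third, the qubit is encoded in two successive pulses, which acquire the same unknown phase.

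Two-mode encodings of this kind are known for unpolarized chains [13,14], as is the immunity of linear channels to thermal noise [15]. The delay bound is a version of the relation between dwell time and density of states [16]. Our task is to show that these ideas, together with chirality, suffice when strong defects fill the bulk gap with states.

## State Transfer on the Decorated Honeycomb

Each unit cell $x=(m,n)$ contains two triangles, with sites $A_1,A_2,A_3$ and $B_1,B_2,B_3$. Triangles are joined by the bonds

$$A_1(m,n)B_1(m,n),\qquad A_2(m,n)B_2(m+1,n),\qquad A_3(m,n)B_3(m,n-1),$$

of types $x,y,z$ respectively. A bond inside a triangle has the type of the bond leaving the opposite corner. The droplet is a finite part of the half-lattice $n\ge0$, and we call $n$ the depth. With $\sigma^\alpha_j=i\gamma^\alpha_j\gamma_j$, the Hamiltonian is [5,6]

$$H_0=\frac12\sum_{\langle ij\rangle}\kappa_{ij}\sigma_i^\alpha\sigma_j^\alpha=\frac14\sum_{i,j}h_{ij}\gamma_i\gamma_j,\qquad h_{ij}=i\kappa_{ij}u_{ij},\tag{1}$$

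where the link variables $u_{ij}=-i\gamma_i^\alpha\gamma_j^\alpha=\pm1$ are conserved.

The clean model has $\kappa_{ij}=\kappa$ and $u=+1$ along $A_\mu\to A_{\mu+1}$, $B_\mu\to B_{\mu+1}$ and $A_\mu\to B_\mu$. This is one of the two chiral flux sectors used in Refs. [4,6]. A vortex is a plaquette whose flux differs from this pattern. We set $\kappa=\hbar=1$. Throughout, $C$ and $c$ denote positive absolute constants whose values may change between formulas.

**Lemma 1.**

(i) *On the infinite lattice with $\kappa_{ij}=1$, no triangular vortices and any pattern of dodecagonal vortices, $h$ has no spectrum in $0<|E|<(\sqrt3-1)/2$. If there are no vortices at all, $E=0$ is also outside the spectrum.*

(ii) *The clean half-lattice has exactly one edge state at each energy $|E|<1/3$. Its velocity $v$ is positive, and its amplitude $\chi$ on the dangling site $A_3(0,0)$ is nonzero.*

The proof (SI, Sec. I) rests on an exact factorization of $h$. Part (i) gives a uniform lower bound on the gap seen numerically in Ref. [12].

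We work in the window $I=[1/8,1/4]$. The retarded Green function of the clean half-lattice at a dangling site is

$$G(\omega)=\Sigma(\omega)-i\rho(\omega),\qquad \rho=|\chi|^2/2v,\tag{2}$$

with the edge state normalized per column. On $I$, both $|G|$ and $1/\rho$ are bounded. The function $G$ is the only input to the protocol.

### Coupling the Registers to the Edge

Registers $L$ and $R$ are attached to the dangling spins $a=A_3(0,0)$ and $b=A_3(\ell,0)$. With $\sigma^-=|0\rangle\langle1|$, the first qubit of each register is driven by

$$H_{\rm reg}=\Delta_L\sigma_L^+\sigma_L^-+\Delta_R\sigma_R^+\sigma_R^-+\frac{g_L}{\sqrt2}\sigma^x_L\sigma^z_a+\frac{g_R}{\sqrt2}\sigma^x_R\sigma^z_b .\tag{3}$$

A pulse of carrier $\omega$, bandwidth $\Gamma\le1$ and duration $\tau$ is defined for $|t|\le\tau/2$ by

$$g_L^2=\frac{\Gamma P}{2\rho},\qquad g_R^2=\frac{\Gamma(1-P)}{2\rho},\qquad \Delta_{L,R}=\omega-\Sigma\, g_{L,R}^2,\qquad P=\frac1{1+e^{-\Gamma t}}.\tag{4}$$

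The protocol is as follows.

1. Draw $\omega$ uniformly from $I$. Encode the qubit in the states $|10\rangle,|01\rangle$ of $L$.
2. Apply one pulse. Then apply $\mathrm{SWAP}\cdot\mathrm{CZ}$ inside each register.
3. Apply the same pulse again. Then apply $\mathrm{SWAP}\cdot\mathrm{CZ}$ inside $R$.

The qubit is read from the states $|10\rangle,|01\rangle$ of $R$. We write $F$ for the entanglement fidelity and $\bar F$ for its average over $\omega$.

### Reduction to a Scattering Problem

Fix the link variables, put $z=\omega+i\Gamma$, and let $e_j$ be the unit vector at site $j$. Define a vector $\varphi$ and two amplitudes $s_a,s_b$ by

$$(z-h)\varphi=s_ae_a+s_be_b,\qquad \varphi(a)=G^*s_a-2i\rho,\qquad \varphi(b)=G^*s_b.\tag{5}$$

This describes a wave injected at $a$, with an absorber matched to the clean edge at each node. The solution is unique, because eliminating $s_a,s_b$ leaves a matrix with positive definite imaginary part. Taking the imaginary part of $\langle\varphi,(z-h)\varphi\rangle$ gives

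$$D\equiv1-|s_b|^2=|s_a-1|^2+\Gamma\|\varphi\|^2/\rho .\tag{6}$$

Thus $D$ is the fraction of the wave that is not absorbed at $b$.

**Proposition 2.** *For any couplings and link variables, and any state of the fermions and of $R$,*

$$1-F\le C\left(D+\Gamma+e^{-\Gamma\tau/2}\right).\tag{7}$$

The proof is in Sec. II of the SI. It includes the counter-rotating terms, the bulk bands and signals that circle the droplet.

## Effects of Defects, Vortices and Decoherence

Choose an integer $r$ and set $w=r+\lceil\ln^2\ell\rceil$. We assume that the droplet contains the strip

$$S=\{-w\le m\le\ell+w,\ \ 0\le n\le2w\}.$$

Each cell owns its six spins, its two triangles, its seven internal bonds, and its bonds to $(m+1,n)$ and $(m,n+1)$. It also owns the dodecagon that it shares with those two cells and $(m+1,n+1)$. A vacancy is a spin whose couplings are set to zero.

A cell is *normal* if it has no vacancy and no triangular vortex, and its couplings are within $2\%$ of $1$. Otherwise it is *defective*. A dodecagonal vortex does not count as a defect. The strip has three zones.

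- The **ports** are the cells with $n\le r$ that lie within $r$ columns of $a$ or $b$. They are normal and free of vortices, and their couplings are within $\eta$ of $1$.
- The **skin** consists of the other cells with $n<r/2$. Its couplings, vacancies and vortices are arbitrary.
- The **core** is the rest. Its couplings obey $|\kappa_{ij}|\le K$, and each cell is defective with probability at most $p$.

Port and core cells are independent, with one probability law for each of the two zones. The laws are otherwise arbitrary and need not be known. Couplings and fluxes outside $S$ are arbitrary.

**Theorem.** *For every $\delta>0$ and $K\ge2$ there are $p_c>0$, $\eta>0$ and $r_0$ with the following property. Let $p\le p_c$, $r\ge r_0$ and $\ell\ge r^2$, and fix $\Gamma$ and $\tau$. With probability at least $1-e^{-\sqrt r}$ over the ports and core,*

$$1-\bar F\le\delta+C\left(\ell w\,\Gamma+e^{-\Gamma\tau/2}\right)\tag{8}$$

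*for every skin, every exterior, and every initial state of $R$ and the droplet that has the given fluxes in $S$. Moreover:*

(a) *If $p=0$, Eq. (8) holds with certainty, for every pattern of dodecagonal vortices outside the ports, and with $w$ replaced by $r$.*

(b) *If the port couplings equal $1$ exactly and $r\ge\ln^2(1/\Gamma)$, Eq. (8) still holds when an arbitrary time-dependent Hamiltonian acts on the spins outside $S$ and on a bath.*

The proof occupies Secs. III and IV of the SI. Taking $\Gamma=\delta/(C\ell w)$ and $\tau=(2/\Gamma)\ln(C/\delta)$ gives an infidelity of at most $3\delta$. At fixed $\delta$ and $r$ the transfer time is $O(\ell\ln^2\ell)$, and it is $O(\ell)$ when $p=0$. For bounded couplings, the Lieb–Robinson bound [17] shows that a time of order $\ell$ is necessary.

### The Threshold

The floor $\delta$ allows for frequencies at which the defects conduct through the bulk. Independent carriers and an error-correcting code remove it (SI, Sec. V).

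**Corollary.** *For each $K$ there are constants $p_c,\eta>0$ such that the following holds for $p\le p_c$ and all small $\epsilon$. With ports of size $r=O(\ln^2\frac1\epsilon)$ and registers of $O(\ln\frac1\epsilon)$ qubits, a qubit is transferred over any distance $\ell\ge r^2$ with sample-averaged infidelity at most $\epsilon$. The total duration of the pulses is*

$$O\!\left(\ell\,\ln^2(\ell/\epsilon)\,\ln(1/\epsilon)\right).\tag{9}$$

The threshold $p_c$ depends on neither $\ell$ nor $\epsilon$.

### Vortices and Product States

Model the thermal vortices as an independent dilute gas of density $\sim e^{-\Delta_v/k_BT}$, where $\Delta_v$ is the vortex gap. Keeping the droplet free of vortices would require $k_BT\lesssim\Delta_v/\ln\ell$. The theorem requires only a constant temperature outside the ports, and the vortices need not be located.

The spin liquid need not even be prepared. Following Ref. [12], polarize every spin $j$ along the axis $\alpha(j)$ of its inter-triangle bond (the missing bond, for a dangling spin). A triangular flux is, up to sign, the product of three such operators $\sigma_j^{\alpha(j)}$. The polarizations can therefore be chosen to exclude triangular vortices.

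The operator $\sigma_j^{\alpha(j)}$ flips only the dodecagons adjacent to that bond. Every nonempty product of dodecagonal fluxes anticommutes with one of these operators and so has zero mean. These fluxes are therefore independent and uniformly distributed.

Now measure the fluxes in the two ports, and move any vortices out through the nearby boundary with the same operators. This acts on $O(r^2)$ spins. Since fluxes are conserved, the fidelity is an average over flux patterns, and the theorem applies. Independent errors in the initial polarizations only contribute to $p$.

### Interactions and Decoherence

Part (b) permits interactions, moving vortices and dissipation of any strength outside the strip. The reason is that the transported operator can be confined to $S$.

Inside the strip we prove much less about such effects. In the setting of (b), local noise or non-solvable terms of rate $\lambda$ per spin in $S$ change the evolution by $O(\lambda\ell w\tau)$ in diamond norm, by Duhamel's formula. They add at most this much to Eq. (8). We do not obtain a threshold for them, and the golden-rule estimates of Ref. [4] remain the guide in that regime.

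## Experimental Considerations and Outlook

Kitaev-type dynamics has been implemented with neutral atoms and superconducting qubits [18]. For such platforms, the protocol removes two global tasks: cooling into the spin liquid and characterizing the channel. The price is narrow-band operation. The registers must remain coherent for the duration of the pulses and hold their frequencies to well within $\Gamma$. We have treated gates inside the registers as perfect.

Our constants establish existence only, and the value of $p_c$ delivered by the proof is extremely small. Finding the true threshold is a natural numerical problem. Independence of the defects is an assumption that we have not derived from a Gibbs state. The main open question is whether a threshold survives generic interactions along the edge.

---

# SUPPLEMENTARY INFORMATION

We write $\langle\cdot\rangle$ for the average over $\omega\in I$, $\varphi_x$ for the six components of $\varphi$ in cell $x$, and $1_Q$ for the restriction to a region $Q$. The constants $C_\delta$ and $c_\delta$ may depend on $\delta$ and $K$, but on nothing else.

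## I. Spectrum of the Decorated Honeycomb

### A. The bulk gap

Without triangular vortices we can choose the gauge so that $h=i(Z-Z^{-1}+U)$. Here $Z$ is the cyclic shift in each triangle, so $Z^3=1$. The real antisymmetric matrix $U$ contains the inter-triangle links, so $U^2=-1$. Since $(1+Z)(Z-Z^{-1})=Z-1$ and $U(1+U)=U-1$,

$$(1+Z)\,h\,(1+U)=2i\,(ZU-1).\tag{S1}$$

The matrix $ZU$ is a signed permutation with one cycle of length six for each dodecagon. In the clean sector each cycle traverses three links $A\to B$ and three links $B\to A$, so $(ZU)^6=-1$. A vortex changes this sign on its own cycle.

All eigenvalues of $ZU$ are therefore twelfth roots of unity, and the eigenvalue $1$ occurs only at vortices. Every other eigenvalue is at least $2\sin(\pi/12)$ away from $1$.

The matrix $(1+U)/\sqrt2$ is orthogonal, and $1+Z$ is invertible with norm $2$. Hence $\xi=(1+U)\zeta$ is orthogonal to $\ker h$ exactly when $\zeta$ is orthogonal to $\ker(ZU-1)$. For such vectors,

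$$\|h\xi\|\ge\|(ZU-1)\zeta\|\ge\sqrt2\sin(\pi/12)\,\|\xi\|=\tfrac{\sqrt3-1}{2}\|\xi\|.$$

This proves Lemma 1(i).

### B. The edge mode

Let $h_0(k)$ be the clean half-lattice matrix at momentum $k$ along the edge. By part (i), its spectrum in $|E|\le1/3$ consists of isolated eigenvalues. Let $\psi$ be an eigenvector, extended by zero to $n<0$. Then

$$(E-h_{\rm bulk}(k))\psi=i\,\psi(A_3,0)\,e_{B_3,-1}.$$

The operator on the left is invertible. Therefore $\psi(A_3,0)\ne0$ and the eigenvalue is simple.

Let $\psi'$ be $\psi$ shifted one row inward, so that $(E-h_{\rm bulk})\psi'=i\psi(A_3,0)e_{B_3,0}$. Evaluating $\langle\psi,(E-h_{\rm bulk})\psi'\rangle$ in both orders gives $\psi(B_3,0)=0$. The other five components in row $0$ thus form an eigenvector of the five-site block of that row. Its characteristic equation is

$$E^5-6E^3+6E=2(E\cos k-\sin k).\tag{S2}$$

For $|E|\le1/3$ the left side is smaller in modulus than $2\sqrt{1+E^2}$. Equation (S2) then has two disjoint smooth branches $k(E)$, which pass through $k=\pi$ and $k=0$ at $E=0$.

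On either branch, the set of energies that carry an edge state is closed, because the spectrum is closed. It is also open: a simple isolated eigenvalue continues analytically in $k$ and must stay on the branch, so $k(E(k))=k$. This identity also shows that $v=dE/dk\ne0$. It is therefore enough to test $E=0$.

At $k=\pi$, the vector $(A_1,A_2,A_3,B_1,B_2,B_3)=(1,1,2,1,1,0)$, supported in row $0$, is a zero mode, and Eq. (S2) gives $v=1/4$. At $k=0$, the null vector of the five-site block is $(1,1,0,-1,1)$. It vanishes on $A_3$ and cannot belong to an edge state. This proves Lemma 1(ii).

### C. The edge Green function

For $\omega\in I$, let $k_0$ be the momentum of the normalized edge state $\psi$, and write $\psi_m=e^{ik_0m}\psi$ for its value in column $m$. The operator

$$(\omega-h_0(k))^{-1}+\frac{\psi\psi^\dagger}{2v}\cot\frac{k-k_0}{2}$$

has no pole at $k_0$. It is periodic in $k$, Hermitian for real $k$, and analytic in a strip around the real axis, uniformly for $\omega\in I$. A Fourier transform along a contour just below the real axis gives the retarded Green function between columns,

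$$G_0(m,m')=-\frac iv\,\theta(m-m')\,\psi_m\psi_{m'}^\dagger+R(m-m'),\qquad\|R(m)\|\le Ce^{-c|m|}.\tag{S3}$$

Here $\theta(0)=1/2$ and $R(0)$ is Hermitian, which gives Eq. (2). By construction, $G_0(\omega-h_0)\xi=\xi$ for every finitely supported $\xi$.

## II. From the Pulse to the Qubit

### A. Register fermions

Define

$$f_{L1}=\gamma_a^z\sigma^-_{L1},\qquad f_{L2}=\gamma_a^z\sigma^z_{L1}\sigma^-_{L2},$$

and define $f_{R1},f_{R2}$ in the same way with $\gamma_b^z$. These are canonical fermions. They anticommute with every $\gamma_j$ and commute with every link variable. Bilinears within one register are ordinary two-qubit operators, and $\mathrm{SWAP}\cdot\mathrm{CZ}$ exchanges the register's two modes.

Since $\sigma^x_L\sigma^z_a=i(f_{L1}+f_{L1}^\dagger)\gamma_a$, the total Hamiltonian $H$ is quadratic in each gauge sector. Let $\hat\gamma$ be the linear map

$$e_j\mapsto\gamma_j/\sqrt2,\qquad e_L\mapsto if_{L1}^\dagger,\qquad\bar e_L\mapsto if_{L1},$$

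and likewise for $R$. Then $\|\hat\gamma(\xi)\|\le\|\xi\|$ and $[H,\hat\gamma(\xi)]=\hat\gamma(\mathsf h\xi)$. The Hermitian matrix $\mathsf h$ extends $h$ by

$$\mathsf he_L=\Delta_Le_L+g_Le_a,\qquad\mathsf h\bar e_L=-\Delta_L\bar e_L+g_Le_a,$$

and likewise for $R$ and $b$. If $\mathcal U$ is the evolution over one pulse, Duhamel's formula gives, for any differentiable $\xi(t)$,

$$\big\|\mathcal U\hat\gamma(\xi(-\tfrac\tau2))\mathcal U^\dagger-\hat\gamma(\xi(\tfrac\tau2))\big\|\le\int dt\,\|(i\partial_t-\mathsf h)\xi\|.\tag{S4}$$

### B. An approximate solution

Set $q=g_L\sqrt{1-P}=g_R\sqrt P$, and take

$$\xi=e^{-i\omega t}\left[s_a\sqrt{1-P}\,e_L+s_b\sqrt P\,e_R+q\varphi+\alpha\bar e_L+\beta\bar e_R\right],\tag{S5}$$

with $\alpha=g_Lq\varphi(a)/2\omega$ and $\beta=g_Rq\varphi(b)/2\omega$. By Eqs. (5) and (6), $s_a$, $s_b$, $\varphi(a)$ and $\varphi(b)$ are bounded by a constant. Using Eqs. (4) and (5) and $\dot P=\Gamma P(1-P)$, we find

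$$\begin{aligned}e^{i\omega t}(i\partial_t-\mathsf h)\xi={}&-i(s_a-1)\Gamma P\sqrt{1-P}\;e_L+i(\dot q-\Gamma q)\varphi-g_L\alpha e_a-g_R\beta e_b\\&+(i\dot\alpha-\Sigma g_L^2\alpha)\bar e_L+(i\dot\beta-\Sigma g_R^2\beta)\bar e_R.\end{aligned}\tag{S6}$$

The $e_R$ component vanishes identically. We integrate the norms of the remaining terms, using $P$ as the variable.

- The first term contributes at most $2|s_a-1|\le2\sqrt D$.
- We have $|\dot q-\Gamma q|\le\frac32\Gamma q$ and $\int q\,dt\le\pi/\sqrt{2\rho\Gamma}$. By Eq. (6), the second term contributes at most $C\sqrt D$.
- The functions $\alpha\propto\Gamma P\sqrt{1-P}$ and $\beta\propto\Gamma(1-P)\sqrt P$ have bounded integrals and total variation $O(\Gamma)$. Since $g_{L,R}=O(\sqrt\Gamma)$, the other terms contribute $O(\sqrt\Gamma)$.

At the endpoints, $P(-\tau/2)=1-P(\tau/2)\le e^{-\Gamma\tau/2}$. Up to phases, $\xi$ therefore starts at $e_L$ and ends at $e_R$, with errors $O(\sqrt D+\Gamma+e^{-\Gamma\tau/4})$. Equation (S4) now gives

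$$\|\mathcal Uf_{L1}^\dagger\mathcal U^\dagger-e^{i\vartheta}f_{R1}^\dagger\|\le\epsilon_1\equiv C\big(\sqrt D+\sqrt\Gamma+e^{-\Gamma\tau/4}\big).\tag{S7}$$

The phase $\vartheta$ depends on $h$ and on the pulse. It is the same for both pulses.

### C. Fidelity in the spin language

The modes $f_{L2}$ and $f_{R2}$ are idle during a pulse. The full protocol $\mathcal W$ therefore maps $f^\dagger_{Li}$ to $e^{i\vartheta}f_{Ri}^\dagger$ within $\epsilon_1$, for both $i=1$ and $i=2$. The phase cancels in the logical operators $\bar X=f_1^\dagger f_2+f_2^\dagger f_1$ and $\bar Z=f_1^\dagger f_1-f_2^\dagger f_2$.

Introduce a reference qubit, and let $O=(\sigma^x_{\rm ref}\bar X+\sigma^z_{\rm ref}\bar Z)/2$ for either register. Its eigenvalues are $0$ and $\pm1$, and the eigenvalue $1$ singles out the encoded Bell state. We have $\|\mathcal WO_L\mathcal W^\dagger-O_R\|\le4\epsilon_1$. For an initial state with $O_L\Psi=\Psi$,

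$$1-F\le\|(1-O_R)\mathcal W\Psi\|^2=\|(\mathcal WO_L\mathcal W^\dagger-O_R)\mathcal W\Psi\|^2\le16\epsilon_1^2.$$

This proves Proposition 2. The operators $O_L$, $O_R$ and $\mathcal W$ are spin operators that conserve the links. For a physical state, which is a superposition of gauge sectors, the bound is simply averaged over the sectors.

## III. Decay in the Defective Bulk

Let $\Lambda_d(x)$ be the square of cells within distance $d$ of $x$ in the maximum norm. Let $X_d(x)$ be the smallest number such that

$$\|\varphi_x\|\le X_d(x)\max_{y\in\Lambda_d(x)}\|\varphi_y\|$$

for every $\varphi$ that satisfies $(z-h)\varphi=0$ on $\Lambda_{d-1}(x)$. Then $X_d\le1$, and $X_d$ does not increase with $d$. It is gauge invariant and depends only on the cells of $\Lambda_d(x)$.

If these cells are all normal, extend them to an infinite normal lattice with matrix $h'$. The coupling errors have norm at most $0.06$, so by Lemma 1(i) the spectrum of $h'$ is more than $0.05$ away from $I$. The Combes–Thomas estimate [19] states that the resolvent of a bounded finite-range Hermitian matrix decays exponentially, with constants that depend only on the norm, the range and the distance to the spectrum. Applying $(z-h')^{-1}$ to $(z-h')1_{\Lambda_d}\varphi$, which is supported at distances $d$ and $d+1$, gives

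$$X_d(x)\le Ce^{-cd}\qquad\text{if }\Lambda_d(x)\text{ is normal}.\tag{S8}$$

To include defects we use a multiscale argument [20] with fractional moments [21]. Such arguments normally need a smooth disorder distribution to exclude resonances, and vortices and vacancies do not have one. We exclude resonances by averaging over the carrier. Related uses of Chebyshev's inequality in the energy appear, for example, in Ref. [22].

**Lemma S1.** *Give independent variables to all cells of $\mathbb Z^2$, with the port law on two rectangles and the core law elsewhere. For every $\delta>0$ there are $p_c,d_0,c_\delta>0$ with the following property. If $p\le p_c$, there is a set $\mathcal B\subset I$ of relative measure at most $\delta$ such that*

$$\Pr\big[X_d(x)>e^{-c_\delta d^{3/5}}\big]\le e^{-c_\delta d^{3/5}}\tag{S9}$$

*for all $\omega\in I\setminus\mathcal B$, $0<\Gamma\le1$, $d\ge d_0$ and $x$.*

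*Proof.* Let $\varphi$ solve the equation on $\Lambda_{3d}(x)$. Let $\partial$ be the set of $16d+8$ cells at distance $2d+1$ from $x$. Solving the equation on $\Lambda_{2d}(x)$ bounds $\varphi$ there by $M_d(x)\max_{y\in\partial}\|\varphi_y\|$, where

$$M_d(x)=\frac{3K\sqrt{16d+8}}{\operatorname{dist}(\omega,\operatorname{spec}h|_{\Lambda_{2d}(x)})}.$$

It follows that

$$X_{3d+1}(x)\le X_d(x)\,M_d(x)\,\max_{y\in\partial}X_d(y).\tag{S10}$$

The first and last factors depend on disjoint sets of cells, so they are independent.

Put $d_{k+1}=3d_k+1$, and write $\|Y\|_\nu=(\mathbb E\,Y^\nu)^{1/\nu}$. For every real $E$ we have $\langle|\omega-E|^{-1/2}\rangle\le C$, and the restricted matrix has $O(d^2)$ eigenvalues. Thus $\langle\mathbb E\,M_d(x)^{1/2}\rangle\le C\sqrt K\,d^{9/4}$.

The law of $M_d(x)$ depends on $x$ only through the intersection of the box with the two rectangles, and there are $O(d^8)$ such patterns. Therefore

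$$\big\langle\max_x\mathbb E\,M_d(x)^{1/2}\big\rangle\le C\sqrt K\,d^{11}.$$

Let $\mathcal B$ be the set of $\omega$ at which $\max_x\|M_{d_k}(x)\|_{1/2}>d_k^{24}$ for some $k$. By Markov's inequality its relative measure is at most $C\sqrt K\sum_kd_k^{-1}$. This is less than $\delta$ when $d_0$ is large.

Now fix $\omega\notin\mathcal B$, and set $\nu_k=1/(2k+1)$ and $y_k=\max_x\|X_{d_k}(x)\|_{\nu_k}$. Apply Hölder's inequality to Eq. (S10), with $1/\nu_{k+1}=1/\nu_k+2$. Independence and $|\partial|\le d_k^2$ give

$$y_{k+1}\le y_k^2\,|\partial|^{2k+1}d_k^{24}\le y_k^2\,d_k^{4k+26}.$$

Since $d_k\le4^kd_0$, iteration yields

$$y_k\le\big(4^{38}d_0^{30}y_0\big)^{2^k}.$$

By Eq. (S8), $y_0\le Ce^{-cd_0}+p(2d_0+1)^2$. Choose $d_0$ large and then $p_c$ small, so that $y_k\le\exp(-2^{k+1})$. Markov's inequality gives

$$\Pr\big[X_{d_k}(x)>e^{-2^k}\big]\le e^{-2^k/(2k+1)}.$$

Finally, $d_k<3^k(d_0+1)$ and $3^{3/5}<2$. Monotonicity in $d$ then gives Eq. (S9). ∎

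## IV. Transmission along the Edge

From here on, $\varphi$ is the solution of Eq. (5). We may assume $\ell w\Gamma\le1$, since otherwise Eq. (8) is trivial.

### A. The dwell-time bound

Let $\Pi$ be the projector on $e_a$ and $e_b$, and let $\tilde G=(z-h+i\Pi)^{-1}$. Equation (5) gives

$$\varphi=\tilde G\big[(s_a+i\varphi(a))e_a+(s_b+i\varphi(b))e_b\big],$$

with bounded coefficients. Also $\tilde G-\tilde G^\dagger=-2i\tilde G(\Gamma+\Pi)\tilde G^\dagger$. Hence, at any site $j$,

$$|\varphi(j)|^2\le C(\tilde G\Pi\tilde G^\dagger)_{jj}\le-C\operatorname{Im}\tilde G_{jj}.$$

The function $\tilde G_{jj}$ is analytic in the upper half of the $\omega$ plane and behaves as $1/\omega$ at infinity. Its imaginary part therefore integrates to $-\pi$ over the real line. Consequently

$$\big\langle\|\varphi_x\|^2\big\rangle\le C\qquad\text{for every cell }x\text{ and every }h.\tag{S11}$$

This bound is what allows the skin to be arbitrary.

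### B. The wave near a port

Fix an integer $1\le j\le r/4$, and measure $m$ from the port under study. Define

$$N=1+\|1_{\{|m|\le4j,\ n\le4j\}}\varphi\|,\qquad\varepsilon=e^{-cj}+\sqrt j\,(\eta+\Gamma).$$

By Eq. (S11), $\langle N^2\rangle\le Cj^2$.

**Lemma S2.** *In the clean gauge of the port, the restriction of $\varphi$ to depths $n\le2j$ equals $A^-\psi_m$ in columns $m=-j-1,-j$ and $A^+\psi_m$ in columns $m=j,j+1$, up to errors of norm $O(\varepsilon N)$. The amplitudes are*

$$\begin{aligned}A_a^-&=i\chi^*(s_a-1)/v,&A_a^+&=-i\chi^*/v,\\A_b^-&=i\chi^*s_b/v,&A_b^+&=0.\end{aligned}\tag{S12}$$

*Proof.* Choose the gauge transformation to be trivial at the port spin. Call that site $o$ and its source $s$, and let $\Omega=\{|m|\le2j,\ n\le2j\}$. Then

$$(\omega-h_0)1_\Omega\varphi=se_o+F_-+F_++F'.$$

The terms $F_\mp$ come from the bonds that cross the left and right sides of $\Omega$, and they have norm $O(N)$.

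The term $F'$ contains $1_\Omega(h-h_0-i\Gamma)\varphi$, which has norm $O((\eta+\Gamma)N)$. It also contains the bonds that cross the deep side of $\Omega$. Equation (S8), applied to boxes of radius $j$, bounds these by $Ce^{-cj}N$. The support of $F'$ spans $O(j)$ columns.

Now apply $G_0$ from Eq. (S3). In the columns $|m|\le j+1$, the term $F_-$ produces $A\psi_m$, with $A=-(i/v)\sum_{m'}\psi_{m'}^\dagger(F_-)_{m'}$, plus an exponentially small remainder. The term $F_+$ produces only such a remainder. Thus

$$(1_\Omega\varphi)_m=A\psi_m+sG_0(m,0)e_o+O(\varepsilon N).$$

This has the stated form, with $A^-=A$ and $A^+=A-i\chi^*s/v$. At the site $o$ it gives $\varphi(o)=A\chi+Gs+O(\varepsilon N)$. Comparing with Eq. (5), and using $G^*-G=i|\chi|^2/v$, determines $A$ up to $O(\varepsilon N)$. The result is Eq. (S12). ∎

### C. Good frequencies

Let $j'=\lfloor r/4\rfloor$, and define two regions,

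$$Q=\{j+1\le m\le\ell-j-1,\ n\le w\},\qquad Q'=\{-j'\le m\le\ell+j',\ n\le w\}.$$

Let $\mathcal C$ be the set of cells deeper than $2j$ that contain an end of a bond leaving $Q$. Define $\mathcal C'$ in the same way from $Q'$ and $j'$.

To a cell $x\in\mathcal C\cup\mathcal C'$ at depth $n$, assign the radius $d(x)=\lfloor n/2\rfloor$. The corresponding box lies in $S$ and avoids the row $n=0$. It also avoids the skin. For $n\ge r$ it lies below the skin, and for $n<r$ it stays within the columns of a port.

Call $\omega$ *good* if

$$X_{d(x)}(x)\le e^{-c_\delta d(x)^{3/5}}\qquad\text{for all }x\in\mathcal C\cup\mathcal C'.$$

For $n\le r/2$ the box lies inside a port, so this condition follows from Eq. (S8) once $j$ is large. For the other cells we use Lemma S1. There are $O(1)$ of them at each depth below $w$, and $O(\ell)$ at depths $w$ and $w+1$. For $\omega\notin\mathcal B$, a union bound gives

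$$\Pr[\omega\text{ is not good}]\le C\sum_{n>r/2}e^{-c_\delta n^{3/5}}+C\ell e^{-c_\delta w^{3/5}}\le C_\delta e^{-c_\delta r^{3/5}}.$$

The last step uses $w^{3/5}\ge\frac12[r^{3/5}+(\ln\ell)^{6/5}]$.

Average this over $\omega$ and apply Markov's inequality. For $r\ge r_0$, with probability at least $1-e^{-\sqrt r}$, all but a fraction $2\delta$ of the frequencies are good. This event depends only on the ports and the core, and we assume it from now on.

At a good frequency, $\|\varphi_x\|^2\le e^{-2c_\delta d(x)^{3/5}}\|1_{\Lambda_{d(x)}(x)}\varphi\|^2$. Summing over cells and using Eq. (S11) gives

$$\Big\langle1_{\rm good}\sum_{x\in\mathcal C}\|\varphi_x\|^2\Big\rangle\le C_\delta e^{-c_\delta j^{3/5}},\qquad\Big\langle1_{\rm good}\sum_{x\in\mathcal C'}\|\varphi_x\|^2\Big\rangle\le C_\delta e^{-c_\delta r^{3/5}}.\tag{S13}$$

### D. Current balance and proof of the theorem

The current from site $i'$ into site $i$ is $2\operatorname{Im}[\varphi(i)^*h_{ii'}\varphi(i')]$. An edge wave $A\psi_m$ carries the current $v|A|^2$ from each column to the next. The region $Q$ contains no source, so Eq. (5) implies that the net current into it is $2\Gamma\|1_Q\varphi\|^2$.

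By Lemma S2, the current entering near $a$ at depths $n\le2j$ is $2\rho+O(\varepsilon N_a^2)$. The current leaving near $b$ at those depths is $2\rho|s_b|^2+O(\varepsilon N_b^2)$. Every other bond leaving $Q$ has both ends in $\mathcal C$. Therefore

$$2\rho D\le2\Gamma\|1_Q\varphi\|^2+C\varepsilon(N_a^2+N_b^2)+CK\sum_{x\in\mathcal C}\|\varphi_x\|^2.\tag{S14}$$

Equations (S11) and (S13) now give

$$\langle1_{\rm good}D\rangle\le C\ell w\Gamma+Cj^2\big[e^{-cj}+\sqrt j\,(\eta+\Gamma)\big]+C_\delta e^{-c_\delta j^{3/5}}.$$

We fix the constants in the following order. Lemma S1 determines $p_c$ and $c_\delta$. Next we take $j$ large, then $\eta\le0.02$ small, and finally $r_0\ge4j$ large. The term $j^{5/2}\Gamma$ is at most $\ell w\Gamma$, because $\ell\ge r^2$. Hence

$$\langle1_{\rm good}D\rangle\le\delta+C\ell w\Gamma.$$

Use Proposition 2 at good frequencies and $1-F\le1$ at the others. Rescaling $\delta$ by an absolute constant gives Eq. (8).

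*Part (a).* If $p=0$, every box that avoids the skin is normal. Equation (S8) then makes every frequency good, whatever the dodecagonal fluxes. Together with Eq. (S11), it also gives $\langle\|\varphi_x\|^2\rangle\le Cn^2e^{-cn}$ for cells of $Q$ at depth $n>r$. Thus $\langle\|1_Q\varphi\|^2\rangle\le C\ell r$, and $w$ can be replaced by $r$.

*Part (b).* Define $\varphi$ using the restriction of $h$ to $S$, and replace it by $1_{Q'}\varphi$ in Eq. (S5). The operator $\hat\gamma(\xi)$ then commutes with the added Hamiltonian and with the bonds that are not inside $S$. The links inside $S$ remain conserved. Equation (S4) therefore still holds.

The residual (S6) gains one term, of norm $q\sqrt Y$, where $Y=\|[h,1_{Q'}]\varphi\|^2$. This adds at most $CY/\Gamma$ to the infidelity.

To bound $Y$, apply Lemma S2 with $j'$ in place of $j$ and with $\eta=0$. Set

$$\mathcal E=\varepsilon^2(N_a^2+N_b^2)+K^2\sum_{x\in\mathcal C'}\|\varphi_x\|^2.$$

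Since $A_b^+=0$, the wave on the boundary of $Q'$ is $O(\sqrt{\mathcal E})$, except for the incoming wave $A^-_a\psi_m$. The net current into $Q'$ is therefore

$$v|A_a^-|^2+O\big(|A_a^-|\sqrt{\mathcal E}+\mathcal E\big).$$

This current cannot be positive, because the complement of $Q'$ has no source and only absorbs. Hence $|A_a^-|^2\le C\mathcal E$, and so $Y\le C\mathcal E$. By Eqs. (S11) and (S13),

$$\langle1_{\rm good}Y\rangle/\Gamma\le Cr^3\Gamma+C_\delta\,\Gamma^{-1}e^{-c_\delta r^{3/5}}.$$

The first term is at most $C\ell w\Gamma$. The second is below $\delta$ for large $r_0$, since $\Gamma^{-1}\le e^{\sqrt r}$. This completes the proof of the theorem. ∎

## V. Suppressing the Residual Error

Choose $\delta$, $\Gamma$ and $\tau$ so that the right side of Eq. (8) is at most $\epsilon_0=10^{-6}$. This fixes $p_c$ and $\eta$, and gives $\tau=O(\ell w)$. Consider a sample for which the theorem's bound holds.

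For all large $M$ there is an $M$-qubit code that encodes one qubit and corrects $t=\lceil M/20\rceil$ errors. This follows from the achievable rate $1-2H_2(2t/M)$ of Ref. [23], where $H_2$ is the binary entropy. Send the $M$ qubits in succession, each with a fresh carrier. The droplet may correlate their errors, so we use the norm argument of Ref. [24].

One use of the protocol, including the choice of carrier and the decoding into a qubit, is an isometry

$$V=\sum_{\mu=0}^3\sigma^\mu\otimes E_\mu .$$

The operators $E_\mu$ act on everything except the transmitted qubit. Equation (8) holds for every state of these other systems, so $\sum_{\mu\ne0}E_\mu^\dagger E_\mu\le\epsilon_0$. Hence $V=1\otimes E_0+V'$, with $\|E_0\|\le1$ and $\|V'\|\le3\sqrt{\epsilon_0}$.

Expand the product of the $M$ isometries. Terms with at most $t$ factors $V'$ are corrected exactly. Group the other terms by the positions of their first $t+1$ factors $V'$. Within each group the later factors sum to isometries, so the total norm of these terms is at most

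$$\binom M{t+1}(3\sqrt{\epsilon_0})^{t+1}\le(60e\sqrt{\epsilon_0})^{t+1}\le e^{-M/20}.$$

The logical infidelity is thus at most $e^{-M/10}$. Including the exceptional samples, its average is at most $e^{-M/10}+e^{-\sqrt r}$.

Take $M=\lceil10\ln(2/\epsilon)\rceil$ and $r=\max\{r_0,\lceil\ln^2(2/\epsilon)\rceil\}$. The average infidelity is then at most $\epsilon$, and the total pulse duration $2M\tau$ satisfies Eq. (9). This proves the corollary. ∎
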